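# A short proof of the Euler–Prandtl expansion for analytic data that violate the no-slip condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Argenziano, Cannone and Sammartino justified the Euler–Prandtl expansion in the half-plane and half-space for analytic data with nonzero slip at the wall. We give a short, self-contained proof. One contraction lemma constructs the Euler flow, the Prandtl layer, the outer correction and the remainder. The contraction for the remainder needs only an analytic $L^2$ bound on the source, so no normal derivative of the source is estimated. The remaining regularity follows from Cauchy's estimate in complex time.

## 1. Introduction

Let $d\in\{2,3\}$, $x\in\mathbb R^{d-1}$ and $y>0$, and write $v=(v_\tau,v_n)$. For viscosity $\nu=\varepsilon^2\in(0,1]$, consider

$$\partial_tu+u\cdot\nabla u+\nabla p=\varepsilon^2\Delta u,\qquad \operatorname{div}u=0,\qquad u|_{y=0}=0,\qquad u|_{t=0}=u_0. \tag{1.1}$$

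The datum is analytic, divergence free and tangent to the wall. Its slip $U_0=u_{0,\tau}|_{y=0}$ need not vanish.

**Known results.** For compatible analytic data, the expansion is due to Sammartino and Caflisch [SC]. Wang, Wang and Zhang [WWZ] gave an energy proof. Following Maekawa's vorticity method [Mae], Nguyen and Nguyen [NN] and Kukavica, Vicol and Wang [KVW] proved the inviscid limit directly, without an expansion. Kukavica, Nguyen, Vicol and Wang [KNVW] obtained the leading-order expansion for compatible planar data analytic only near the wall. Wang, Yue and Zhang [WYZ] treat a particular incompatible planar datum, the point vortex.

For general incompatible analytic data in dimensions two and three, the result is Theorem 4.1 of Argenziano, Cannone and Sammartino [ACS]. To my knowledge theirs is the only previous proof. It imports the Euler and Stokes theories of [SC] and the Prandtl theory of [CLS]. It splits the remainder into three parts and propagates one normal derivative of its source. This requires a family of kernel estimates for the time-dependent Stokes problem and a term-by-term balancing of the singularities at $t=y=0$.

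**What is new.** The contribution is the proof, which uses no result from those papers. It makes three simplifications.

1. The source of the remainder equation is measured in analytic $L^2$ only. The singular layer enters the linearized operator only through $\nabla_x$ and $y\partial_y$, under which it stays bounded.
2. Time is complex. A bounded holomorphic source gives a remainder of size $O(t)$. Cauchy's estimate then bounds its time derivative, and the equation bounds its second space derivatives. One elementary resolvent estimate replaces the Stokes kernel estimates.
3. One contraction lemma handles all four equations that lose derivatives.

We also lower the regularity assumption from $l\ge6$ to $l\ge4$, and obtain time analyticity and rates at $t=0$. Two endpoint clauses of the statement in [ACS] are false as printed. Section 5 proves this, and the theorem below contains their corrected forms.

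**Borrowed ideas.** The profiles, and the use of Hardy's inequality on the normal velocity, are those of [SC, ACS]. The weighted norm in Lemma 2 is of Nagumo's type; see [W, C]. Explicit half-space resolvent formulas are classical (see [DHP]), as is complex time for Navier–Stokes [Mas]. We quote only textbook facts: standard inequalities, generation of analytic semigroups, and weak–strong uniqueness.

## 2. The theorem

### Spaces

Fix $a,\mu>0$. All radii satisfy $0<\sigma\le1/8$. Put $\varphi(y)=\min(\operatorname{Re}y,a)$ and

$$\Gamma_\gamma=\{r+i\gamma\varphi(r):r>0\},\qquad \Sigma_\sigma=\bigcup_{|\gamma|<\sigma}\Gamma_\gamma,\qquad \mathcal C_\sigma=\{|\operatorname{Im}Y|<\sigma\operatorname{Re}Y\}.$$

Let $H_\sigma$ be the space of functions of $x$ with norm $|f|_\sigma=\|\langle\xi\rangle^2e^{\sigma|\xi|}\hat f\|_{L^2}$. Young's inequality gives $|fg|_\sigma\le C|f|_\sigma|g|_\sigma$.

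The spaces $X_\sigma$ and $K_\sigma$ consist of the holomorphic $H_\sigma$-valued functions on $\Sigma_\sigma$ and $\mathcal C_\sigma$, respectively, with finite norms

$$\|f\|_\sigma=\sup_{|\gamma|<\sigma}\|f\|_{L^2(\Gamma_\gamma;H_\sigma)},\qquad \|f\|_{K_\sigma}=\sup_{Y\in\mathcal C_\sigma}e^{(\mu+\sigma)\operatorname{Re}Y}|f(Y)|_\sigma .$$

The space $X^m_\sigma$ has norm $\|f\|_{m,\sigma}=\sum_{|\alpha|\le m}\|\partial_{x,y}^\alpha f\|_\sigma$.

Let $\mathcal T_\sigma=\{t\in\mathcal C_\sigma:|t|<\sigma\}$. For any of these scales $E$, we write

$$f=O(t^\alpha)\ \text{ in }E$$

if there are $\sigma,C>0$, **independent of $\varepsilon$**, such that $f:\mathcal T_\sigma\to E_\sigma$ is holomorphic and $\|f(t)\|_{E_\sigma}\le C|t|^\alpha$. We decrease $\sigma$ finitely many times without comment. Time integrals run along segments.

### Profiles

Set $Y=y/\varepsilon$, $\Box=\partial_t-\partial_Y^2$ and $\Phi(t,Y)=\operatorname{erfc}(Y/2\sqrt t)$. Define

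$$Mg(y)=\frac1y\int_0^yg,\qquad \mathcal D_h=h\cdot\nabla_x-(M\operatorname{div}_xh)\,y\partial_y .$$

These operators have the same form in $y$ and in $Y$. Moreover,

$$v\cdot\nabla=\mathcal D_{v_\tau}\qquad\text{if }\operatorname{div}v=0\text{ and }v_n|_{y=0}=0. \tag{2.1}$$

For a decaying tangential profile $b(t,x,Y)$, let $\bar b=(b,\ \varepsilon\int_Y^\infty\operatorname{div}_xb)$. This field is divergence free in $(x,y)$.

Let $u^E$ be the Euler flow with datum $u_0$, and put $U=u^E_\tau|_{y=0}$. Prandtl's equation for $u^P=U+b$ is

$$\Box b+\mathcal D_{U+b}\,b+b\cdot\nabla_xU=0,\qquad b|_{Y=0}=-U. \tag{2.2}$$

The first-order corrections solve

$$\partial_tu^1+u^E\cdot\nabla u^1+u^1\cdot\nabla u^E+\nabla p^1=0,\quad \operatorname{div}u^1=0,\quad u^1_n|_{y=0}=-\operatorname{div}_x\!\int_0^\infty\! b\,dY, \tag{2.3}$$

$$\Box b^1=0,\qquad b^1|_{Y=0}=-u^1_\tau|_{y=0}. \tag{2.4}$$

The initial values of $b,u^1,b^1$ are zero.

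For a tangential field $q(x)$, define

$$\widehat{\Lambda q}=-(i\xi\cdot\hat q)\,(-i\xi/|\xi|,\,1)\,e^{-|\xi|y}.$$

This is a divergence-free gradient with normal trace $-\operatorname{div}_xq$. Since $\|e^{-|\xi|y}\|_{L^2(\Gamma_\gamma)}\le C|\xi|^{-1/2}$, the map $\Lambda:H_{\sigma+\delta}\to X^m_\sigma$ is bounded for every $m$ and $\delta>0$. The explicit first-order singular profiles are

$$w^S=-\frac2{\sqrt\pi}\Lambda U_0,\qquad b^{1S}=-w^S_\tau|_{y=0}\int_0^t\Phi(t-s,Y)\,\frac{ds}{2\sqrt s}.$$

**Theorem.** *Let $l\ge4$ and $\mu>0$. Let $u_0\in X^l_\rho$ be real and divergence free, with $u_{0,n}|_{y=0}=0$. There is $T>0$, independent of $\varepsilon$, such that (1.1) has a solution on $[0,T]$, unique among Leray–Hopf solutions, of the form*

$$u=u^E+\bar b+\varepsilon\,(u^1+\bar b^1+e).$$

*The profiles solve the equations above, and the following hold for $j=0,1,2$.*

1. *$u^E$ is holomorphic in a disc $|t|<\sigma$, with values in $X^l_\sigma$.*
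2. *$b=-U_0\Phi+b^R$, where $\partial_Y^jb^R=O(t^{1-j/2})$ and $\partial_tb^R=O(1)$ in $K$.*
3. *$u^1=\sqrt t\,w^S+u^{1R}$, where $u^{1R}=O(t^{3/2})$ and $\partial_tu^{1R}=O(t^{1/2})$ in $X^{l-1}$.*
4. *$b^1=b^{1S}+b^{1R}$, where $\partial_Y^jb^{1R}=O(t^{(3-j)/2})$ and $\partial_tb^{1R}=O(t^{1/2})$ in $K$.*
5. *$\varepsilon^{-1/2}(\varepsilon\partial_y)^je=O(t^{1-j/2})$ and $\varepsilon^{-1/2}\partial_te=O(1)$ in $X$. These four functions extend continuously to $t=0$ in $X_\sigma$.*

**Comparison with [ACS].** By Paley–Wiener, their data space $H^{l,\rho,\theta}$ embeds in $X^l_\sigma$ for small $\sigma$. Conversely, $H_\sigma$ controls any number of $x$-derivatives on a smaller strip. The norm $\varepsilon^{-1/2}\|\cdot\|_\sigma$ is the $L^2$ norm in $Y$ on their contours, and $\varepsilon\partial_y=\partial_Y$. So item 5 bounds $e$ in their space $L^{l,\bar\rho,\bar\theta}_{\bar\beta,T}$, uniformly in $\varepsilon$.

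Items 1–4 give their items 1–4, with the corrections of Section 5. The normal components of the layers inherit the stated bounds by integration. Fixed radii imply their linearly shrinking radii.

By (3.2) below, the theorem also gives $\|u-u^E-\bar b\|_{L^\infty}\le C\sqrt{\nu t}$.

## 3. Tools

The constants in the lemmas do not depend on $\sigma$ or $\delta$.

In the coordinates $(r,\gamma)$, area measure is $dA=\varphi\,dr\,d\gamma$. Thus $f\in X_\sigma$ is square integrable for $dA/\varphi$. By the mean value inequality, it is bounded by a multiple of $\varphi^{-1/2}$ on each smaller conoid. Integrals starting at the vertex are therefore path independent, and elements of $X^1_\sigma$ have a trace there. By Fubini, the same statements hold for almost every Fourier mode $\hat f(\xi,\cdot)$.

**Lemma 1.** *We have*

$$\|\nabla_xf\|_\sigma+\|\varphi\partial_yf\|_\sigma\le\frac C\delta\|f\|_{\sigma+\delta},\qquad \|\nabla_xf\|_{K_\sigma}+\|Y\partial_Yf\|_{K_\sigma}\le\frac C\delta\|f\|_{K_{\sigma+\delta}}, \tag{3.1}$$

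$$\sup_{\Sigma_\sigma}|f|_\sigma^2\le2\|f\|_\sigma\|\partial_yf\|_\sigma,\qquad \|Mf\|_\sigma\le C\|f\|_\sigma. \tag{3.2}$$

*Proof.* The inequalities (3.2) are those of Sobolev and Hardy on each contour. The bounds on $\nabla_x$ follow from $|\xi|\le\delta^{-1}e^{\delta|\xi|}$.

For $Y\partial_Y$, apply Cauchy's estimate on $|Z-Y|\le c\delta|Y|$. For small $c=c(\mu)$, this disc lies in $\mathcal C_{\sigma+\delta}$, and $(\mu+\sigma+\delta)\operatorname{Re}Z\ge(\mu+\sigma)\operatorname{Re}Y$ on it.

For $y\in\Gamma_\gamma$, the disc $B_y$ of centre $y$ and radius $\delta\varphi(y)/4$ lies in $\bigcup_{|\gamma'-\gamma|<\delta}\Gamma_{\gamma'}$. Cauchy's estimate gives

$$|\varphi\partial_yf(y)|_\sigma^2\le C\delta^{-4}\varphi(y)^{-2}\int_{B_y}|f|_\sigma^2\,dA .$$

Integrate over $y\in\Gamma_\gamma$. A point $z$ belongs to $B_y$ for a set of $y$ of length at most $C\delta\varphi(z)$, and there $\varphi(y)\simeq\varphi(z)$. The result is at most

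$$C\delta^{-3}\int_{|\gamma'-\gamma|<\delta}\int|f|_\sigma^2\,dr\,d\gamma'\le C\delta^{-2}\|f\|^2_{\sigma+\delta}.\qquad∎$$

Consequently, $\nabla_x$ preserves bounds $O(t^\alpha)$. So does $t\partial_t$, by Cauchy's estimate on a disc of radius $c|t|$. In $K$, so do $Y\partial_Y$, multiplication by $Y$, and $\int_Y^\infty$.

### The contraction lemma

Let $\tilde E_\sigma\subset E_\sigma$, for $0<\sigma\le\sigma_0$, be two decreasing scales of Banach spaces. In this subsection their norms are written $|||\cdot|||_\sigma\ge\|\cdot\|_\sigma$, and both are nondecreasing in $\sigma$. Let $[\cdot]_\sigma$ be seminorms satisfying

$$[w]_\sigma\le C_0\delta^{-1}\|w\|_{\sigma+\delta},$$

and put $\langle w\rangle_\sigma=|||w|||_\sigma+[w]_\sigma$.

**Lemma 2.** *Let $F(t)\in E_{\sigma_0}$ and the linear maps $S(t):E_\sigma\to\tilde E_\sigma$ and $L(t):\tilde E_{\sigma+\delta}\to E_\sigma$ be holomorphic in $t\in\mathcal T_{\sigma_0}$. Let $Q:\tilde E_{\sigma+\delta}\times\tilde E_{\sigma+\delta}\to E_\sigma$ be bilinear. Suppose that, at every index $\sigma$,*

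$$\|S(t)f\|+|t|^{1/2}|||S(t)f|||\le C_0\|f\|,\qquad \|F\|\le C_0,$$

$$\|Lw\|\le C_0\langle w\rangle,\qquad \|Q(v,w)\|\le C_0\big(|||v|||\,\langle w\rangle+\langle v\rangle\,|||w|||\big).$$

*Then the system*

$$w(t)=\int_0^tS(t-s)f(s)\,ds,\qquad f=F+Lw+Q(w,w)$$

*has a solution with $f=O(1)$ and $w=O(t)$ in $E$, and $w=O(t^{1/2})$ in $\tilde E$. The radius and constants depend only on $C_0$ and $\sigma_0$. The same holds with discs in place of time sectors.*

*Proof.* For $\beta\ge1$, put $D(t,\sigma)=\sigma_0-\sigma-\beta|t|$. Consider the Banach space of functions $f$ that are holomorphic into $E_\sigma$ wherever $D>0$, with norm

$$\|f\|_*=\sup_{D>0}D^{1/4}\|f(t)\|_\sigma .$$

On the segment of integration, $D(s,\sigma)=D+\beta|t-s|$, where $D=D(t,\sigma)$. Since $|t|<1/\beta$,

$$|||w(t)|||_\sigma\le C\|f\|_*\int_0^{1/\beta}r^{-1/2}(\beta r)^{-1/4}dr\le C\beta^{-1/2}\|f\|_* .$$

Next estimate $[S(t-s)f(s)]_\sigma$ under the integral, with $\delta=D(s,\sigma)/2$:

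$$[w(t)]_\sigma\le C\|f\|_*\int_0^\infty(D+\beta r)^{-5/4}dr\le C\beta^{-1}D^{-1/4}\|f\|_* .$$

Hence, if $w_i$ corresponds to $f_i$,

$$\|Lw_1\|_*\le C\beta^{-1/2}\|f_1\|_*,\qquad \|Q(w_1,w_2)\|_*\le C\beta^{-1}\|f_1\|_*\|f_2\|_* .$$

For large $\beta$, the map $f\mapsto F+Lw+Q(w,w)$ is a contraction of the ball $\|f\|_*\le2C_0$. Take $\sigma=\sigma_0/(2+2\beta)$. Then $D\ge\sigma_0/2$ for $|t|<\sigma$, so the fixed point is bounded there. The bounds on $w$ follow by integration. ∎

### The linear problems

Let $P$ be the Leray projector of the half-space, and set $V_\sigma=PX_\sigma$. Define the Stokes operator on $V_\sigma$ by

$$A=-P\Delta,\qquad \operatorname{Dom}A=\{w\in V_\sigma\cap X^2_\sigma:\ w|_{y=0}=0\}.$$

**Lemma 3.** *The projector $P$ is bounded on each $X^m_\sigma$. For $\lambda\ne0$ with $|\arg\lambda|\le3\pi/4$, the operator $\lambda+A$ is invertible and*

$$|\lambda|\|w\|_\sigma+|\lambda|^{1/2}\|\nabla w\|_\sigma+\|\nabla^2w\|_\sigma\le C\|(\lambda+A)w\|_\sigma. \tag{3.3}$$

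*The closure of $\operatorname{Dom}A$ contains $V_\sigma\cap X^2_{\sigma+\delta}$.*

*Proof.* Fix a frequency $\xi\ne0$ and a contour. Write $k=|\xi|$, and let $\|\cdot\|$ be the $L^2$ norm on the contour. All bounds below are uniform, so they can be squared and integrated in $\xi$.

For $|\arg\kappa|\le3\pi/8$, define the holomorphic functions

$$I_\kappa f(y)=\int_0^ye^{-\kappa(y-z)}f(z)\,dz,\qquad J_\kappa f(y)=\int_y^\infty e^{-\kappa(z-y)}f(z)\,dz .$$

Chords of the contour have slope at most $1/8$, so both kernels are bounded by $e^{-|\kappa||y-z|/4}$. The inequalities of Young and Cauchy–Schwarz give

$$|\kappa|\big(\|I_\kappa f\|+\|J_\kappa f\|\big)+|\kappa|^{1/2}|J_\kappa f(0)|\le C\|f\|,\qquad \|e^{-\kappa y}\|\le C|\kappa|^{-1/2}. \tag{3.4}$$

The Neumann ($+$) and Dirichlet ($-$) inverses of $\kappa^2-\partial_y^2$ are

$$G^\pm_\kappa f=\frac1{2\kappa}\big(I_\kappa f+J_\kappa f\pm e^{-\kappa y}J_\kappa f(0)\big).$$

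By (3.4),

$$\|\partial_y^jG_\kappa^\pm f\|\le C|\kappa|^{j-2}\|f\|,\qquad j=0,1,2. \tag{3.5}$$

*The projector.* The function $p=-i\xi\cdot G_k^+f_\tau-\partial_yG_k^-f_n$ satisfies $\Delta p=\operatorname{div}f$ and $(f_n-\partial_yp)|_{y=0}=0$. Thus $Pf=f-\nabla p$, and (3.5) gives $\|\nabla p\|\le C\|f\|$. Higher derivatives follow by induction, using $\partial_y^2p=\operatorname{div}f-\Delta_xp$ and commutation with $\nabla_x$.

*The resolvent.* Let $f\in V_\sigma$ and $\kappa=(\lambda+k^2)^{1/2}$, so that $|\kappa|^2\simeq|\lambda|+k^2$. Put $v=(G_\kappa^+f_\tau,G_\kappa^-f_n)$. Its divergence is an $L^2$ solution of the homogeneous Neumann problem for $\kappa^2-\partial_y^2$, and hence vanishes. Its trace is $(h,0)$, with $|h|\le C|\kappa|^{-3/2}\|f\|$.

To remove this slip, set

$$\psi=I_k(e^{-\kappa y})=\frac{e^{-ky}-e^{-\kappa y}}{\kappa-k},\qquad B_\kappa h=(he^{-\kappa y},0)-(i\xi\cdot h)\,(-i\xi/k,1)\,\psi .$$

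Since $\psi'+k\psi=e^{-\kappa y}$ and $\psi(0)=0$, the field $B_\kappa h$ is divergence free with trace $(h,0)$. Also, $(\kappa^2-\partial_y^2)B_\kappa h$ is a multiple of $(-i\xi/k,1)e^{-ky}$, which is a gradient.

By (3.4), $\|k\psi\|\le C|\kappa|^{-1/2}$. The equation for $\psi$ then gives

$$\|\partial_y^jB_\kappa h\|\le C|\kappa|^{j-1/2}|h|,\qquad j=0,1,2. \tag{3.6}$$

Therefore $w=v-B_\kappa h$ solves $(\lambda+A)w=f$ and satisfies (3.3). Uniqueness follows from the energy identity on the real half-space.

Finally, let $f\in V_\sigma\cap X^2_{\sigma+\delta}$. By (3.6), $f-B_\kappa(f_\tau|_{y=0})$ lies in $\operatorname{Dom}A$ and tends to $f$ in $X_\sigma$ as $\lambda\to+\infty$. ∎

Thus $A$ is sectorial. Its analytic semigroup is

$$e^{-tA}=\frac1{2\pi i}\int e^{t\lambda}(\lambda+A)^{-1}d\lambda,$$

where the contour consists of the rays $\arg\lambda=\pm3\pi/4$ joined by an arc of radius $1/|t|$. By (3.3),

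$$\|e^{-tA}f\|_\sigma+|t|^{1/2}\|\nabla e^{-tA}f\|_\sigma\le C\|f\|_\sigma,\qquad t\in\mathcal C_{1/8}. \tag{3.7}$$

We use two standard properties, which do not require a dense domain [L, §2.1]. First, $A\int_0^te^{-sA}f\,ds=f-e^{-tA}f$. Second, if $f\in\overline{\operatorname{Dom}A}$, then $e^{-tA}f\to f$ as $t\to0$ in the sector.

We also need the Dirichlet heat semigroup

$$e^{t\partial_Y^2}f=(4\pi t)^{-1/2}\int_0^\infty\big(e^{-(Y-Z)^2/4t}-e^{-(Y+Z)^2/4t}\big)f(Z)\,dZ .$$

Rotate the path to the ray through $Y$. For $t,Y\in\mathcal C_{1/8}$, the Gaussians are then bounded by $e^{-|Y\mp Z|^2/(5|t|)}$. The ratio of the weights at $Y$ and $Z$ is at most $e^{(\mu+1)|Y\mp Z|}$. Hence, for $|t|\le1$,

$$\|e^{t\partial_Y^2}f\|_{K_\sigma}+|t|^{1/2}\|\partial_Ye^{t\partial_Y^2}f\|_{K_\sigma}\le C\|f\|_{K_\sigma}. \tag{3.8}$$

The same Gaussian bound gives, in the scalar version of $K$,

$$Y^m\partial_Y^j\Phi=O(t^{(m-j)/2}),\qquad m,j\ge0. \tag{3.9}$$

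## 4. Proof of the theorem

### Step 1. The Euler flow

Put

$$[w]_{m,\sigma}=\sum_{|\alpha|\le m}\big(\|\nabla_x\partial^\alpha w\|_\sigma+\|\varphi\partial_y\partial^\alpha w\|_\sigma\big).$$

If $m\ge2$ and $v_n|_{y=0}=0$, then

$$\|v\cdot\nabla w\|_{m,\sigma}\le C\|v\|_{m,\sigma}\big(\|w\|_{m,\sigma}+[w]_{m,\sigma}\big). \tag{4.1}$$

Indeed, (3.2) gives $|v_\tau|_\sigma+|v_n|_\sigma/\varphi\le C\|v\|_{2,\sigma}$, which controls $v\cdot\nabla\partial^\alpha w$. In every other Leibniz term, both factors carry at most $m$ derivatives. One carries at most $m-1$, and is bounded by (3.2).

Apply Lemma 2 on a disc with $E=X^l$, $\tilde E=V\cap X^l$, $[\cdot]=[\cdot]_l$, $S=P$ and

$$F+Lw+Q(w,w)=-(u_0+w)\cdot\nabla(u_0+w).$$

Then $u^E=u_0+w$ solves Euler's equations and satisfies item 1. Its trace $U$ is holomorphic in a disc with values in $H_\sigma$.

### Step 2. The Prandtl layer

Write $b=b^0+w$ with $b^0=-U\Phi$. Equation (2.2) becomes $\Box w=F+Lw+Q(w,w)$, with zero initial and boundary values, where

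$$\begin{aligned}F&=\Phi\,\partial_tU-\mathcal D_{U+b^0}b^0-b^0\cdot\nabla_xU,\\ Lw&=-\mathcal D_{U+b^0}w-\mathcal D_wb^0-w\cdot\nabla_xU,\\ Q(v,w)&=-v\cdot\nabla_xw+\Big(\int_0^Y\operatorname{div}_xv\Big)\partial_Yw .\end{aligned}$$

Apply Lemma 2 with $E=K$, $S=e^{t\partial_Y^2}$ and

$$|||w|||=\|w\|_K+\|\partial_Yw\|_K,\qquad [w]=\|\nabla_xw\|_K+\|Y\partial_Yw\|_K .$$

The hypothesis on $S$ is (3.8). Those on $F,L,Q$ hold for two reasons. By (3.9), $b^0$, $\nabla_xb^0$ and $Y\partial_Yb^0$ are $O(1)$ in $K$. Also, $M\operatorname{div}_xv$ and $\int_0^Y\operatorname{div}_xv$ are bounded in $H_\sigma$ by $C[v]_\sigma$, uniformly in $Y$.

We obtain $f=\Box w=O(1)$, $w=O(t)$ and $\partial_Yw=O(t^{1/2})$. Cauchy's estimate in time gives $\partial_tw=O(1)$, and so $\partial_Y^2w=\partial_tw-f=O(1)$. Since

$$b^R=w-(U-U_0)\Phi,\qquad U-U_0=O(t),$$

item 2 follows from (3.9).

Call $g$ a *layer* if $g=O(1)$ and $Y^2g=O(t)$ in $K$. A layer satisfies

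$$|g(t,Y)|_\sigma\le C\big(1+|Y|^2/|t|\big)^{-1}. \tag{4.2}$$

Layers are preserved by $\nabla_x$, by $Y\partial_Y$, and by $\int_Y^\infty$ (integrate along the ray). They are also preserved by multiplication by $Y$ or by bounded holomorphic $H_\sigma$-valued functions. By (3.9), $b=-U\Phi+w$ is a layer. By (2.2), so is $\Box b$.

### Step 3. The first-order corrections

Write

$$q=\int_0^\infty b\,dY=-2\sqrt{t/\pi}\,U_0+q^R,\qquad q^R=\int_0^\infty b^R\,dY.$$

Since $\Box b^R=\Box b$, item 2 and (4.2) give

$$\partial_tq^R=-\partial_Yb^R|_{Y=0}+\int_0^\infty\Box b\,dY=O(t^{1/2})\quad\text{in }H.$$

Thus $\Lambda q=\sqrt t\,w^S+O(t^{3/2})$ in each $X^m$.

Seek $u^1=\Lambda q+w$ and put $Lw=-u^E\cdot\nabla w-w\cdot\nabla u^E$. Because $\partial_t\Lambda q$ is a gradient, (2.3) reduces to

$$\partial_tw=PL(\Lambda q+w),\qquad w(0)=0.$$

Apply Lemma 2 with $E=\tilde E=X^{l-1}$, $[\cdot]=[\cdot]_{l-1}$, $S=P$, $F=L\Lambda q$ and $Q=0$. The first term of $L$ is controlled by (4.1). The second is controlled because $X^{l-1}_\sigma$ is an algebra, by (3.2).

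We get $w=O(t)$. Hence $L(\Lambda q+w)=O(t^{1/2})$, and integrating again gives $w=O(t^{3/2})$. This proves item 3.

With $U^1=u^1_\tau|_{y=0}$, Duhamel's formula solves (2.4):

$$b^1=-\int_0^t\Phi(t-s,Y)\,\partial_sU^1(s)\,ds,\qquad \partial_sU^1=\frac{w_\tau^S|_{y=0}}{2\sqrt s}+O(s^{1/2}).$$

The first part of $\partial_sU^1$ gives $b^{1S}$. By (3.9), the rest gives $b^{1R}=O(t^{3/2})$ and $\partial_Yb^{1R}=O(t)$. Then $\partial_Y^2b^{1R}=\partial_tb^{1R}=O(t^{1/2})$, which proves item 4.

The same formula shows that $b^1$ is a layer and that $\partial_Yb^1=O(1)$. It also gives

$$q^1:=\int_0^\infty b^1dY=-\frac2{\sqrt\pi}\int_0^t\sqrt{t-s}\;\partial_sU^1\,ds=-\frac{\sqrt\pi}2\,t\,w^S_\tau|_{y=0}+O(t^2). \tag{4.3}$$

### Step 4. The residual

Let $\chi(y)=(1+y)e^{-y}$ and $u^2=(\chi'q^1,-\chi\operatorname{div}_xq^1)$. This field is divergence free, with trace $(0,-\operatorname{div}_xq^1)$. Define

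$$u^{o}=u^E+\varepsilon u^1+\varepsilon^2u^2,\qquad u^{i}=\bar b+\varepsilon\bar b^1,\qquad u^a=u^o+u^i .$$

Then $u^a$ is divergence free, vanishes at the wall and has initial value $u_0$. We claim that its residual

$$R=(\partial_t-\varepsilon^2\Delta)u^a+u^a\cdot\nabla u^a+\nabla(p^E+\varepsilon p^1)$$

satisfies

$$R=\varepsilon^2R_0+\varepsilon^{3/2}O(t^{1/4})\quad\text{in }X, \tag{4.4}$$

where $R_0\in X^2_\sigma$ is independent of $t$ and $\varepsilon$.

By Euler's equations and (2.3), the terms that do not involve $u^i$ sum to

$$\varepsilon^2\big[\partial_tu^2-\Delta u^o+u^E\cdot\nabla u^2+u^2\cdot\nabla u^E+(u^1+\varepsilon u^2)\cdot\nabla(u^1+\varepsilon u^2)\big].$$

By items 1 and 3 and (4.3), the bracket equals $R_0+O(t^{1/2})$ in $X$, with $R_0=\partial_tu^2(0)-\Delta u_0$. This field belongs to $X_\sigma^2$ because $l\ge4$.

For the other terms, write

$$u^i=(b,0)+\varepsilon g,\qquad g=\Big(b^1,\ \int_Y^\infty\operatorname{div}_x(b+\varepsilon b^1)\Big).$$

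Both $g$ and $\Box g=(0,\int_Y^\infty\operatorname{div}_x\Box b)$ are layers. By (3.2), the fields $u^E,u^1,u^2$ and their gradients are bounded in $H_\sigma$. Therefore

$$|u^o-(U,0)|_\sigma+|u^a_\tau-(U+b)|_\sigma\le C\varepsilon(1+|Y|).$$

This bound survives applying $\nabla_x$ and $M$ to the differences. Let $\equiv$ denote equality up to terms bounded in $H_\sigma$ by $C\varepsilon(1+|Y|^2/|t|)^{-1}$. Using (2.1) and the properties of layers,

$$\begin{aligned}(\partial_t-\varepsilon^2\Delta)u^i&=\Box u^i-\varepsilon^2\Delta_xu^i\equiv(\Box b,0),\\ u^a\cdot\nabla u^i&=\mathcal D_{u^a_\tau}u^i\equiv(\mathcal D_{U+b}\,b,0),\\ u^i\cdot\nabla u^o&=b\cdot\nabla_xu^o+\varepsilon g\cdot\nabla u^o\equiv(b\cdot\nabla_xU,0).\end{aligned}$$

The right sides sum to zero by (2.2). On each contour, the $L^2(dy)$ norm of $\varepsilon(1+|Y|^2/|t|)^{-1}$ is at most $C\varepsilon^{3/2}|t|^{1/4}$. This proves (4.4).

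### Step 5. The remainder

Seek $u=u^a+\varepsilon^{3/2}w$. Equation (1.1) becomes

$$\partial_tw+\varepsilon^2Aw=Pf,\qquad f=F+Lw+Q(w,w),\qquad w(0)=0, \tag{4.5}$$

where, by (2.1),

$$F=-\varepsilon^{-3/2}R,\qquad Lw=-u^a\cdot\nabla w-w\cdot\nabla u^o-\mathcal D_{w_\tau}u^i,\qquad Q(v,w)=-\varepsilon^{3/2}v\cdot\nabla w .$$

Apply Lemma 2 with $E=X$, $\tilde E=V\cap X^1$, $S(t)=e^{-\varepsilon^2tA}P$ and

$$|||w|||=\|w\|+\varepsilon\|\nabla w\|,\qquad [w]=\|\nabla_xw\|+\|\varphi\partial_yw\| .$$

Its hypotheses hold uniformly in $\varepsilon$:

- The bounds on $S$ and $F$ follow from (3.7) and (4.4).
- The fields $u^a$, $\nabla u^o$, $\nabla_xu^i$ and $y\partial_yu^i=Y\partial_Yu^i$ are bounded in $H_\sigma$. Since $u^a_n=-yM\operatorname{div}_xu^a_\tau$, we also have $|u^a_n|_\sigma\le C\varphi$. Hardy's inequality in (3.2) now gives $\|Lw\|\le C(\|w\|+[w])$.
- By (3.2), $\varepsilon^{1/2}\sup|v|_\sigma\le|||v|||_\sigma$. Hence $\|Q(v,w)\|\le C|||v|||\,|||w|||$.

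We obtain $w=\int_0^tS(t-s)f(s)\,ds$ with

$$f=O(1),\qquad w=O(t),\qquad \varepsilon\nabla w=O(t^{1/2})\qquad\text{in }X.$$

### Step 6. Regularity and conclusion

Cauchy's estimate gives $\partial_tw=O(1)$. By Fubini and the first semigroup property,

$$w+\varepsilon^2A\int_0^tw=\int_0^tPf.$$

Since $A$ is closed, we may differentiate. Thus $w(t)\in\operatorname{Dom}A$ and (4.5) holds. Letting $\lambda\to0$ in (3.3) gives

$$\varepsilon^2\|\nabla^2w\|_\sigma\le C\|Pf-\partial_tw\|_\sigma\le C. \tag{4.6}$$

For continuity at $t=0$, (4.4) and the bounds on $w$ give $f=f_0+O(t^{1/4})$, where $f_0=-\varepsilon^{1/2}R_0$. By Lemma 3, $Pf_0\in\overline{\operatorname{Dom}A}$. Hence, as $t\to0$ in the sector,

$$\frac{w(t)}t=\int_0^1S((1-r)t)f(rt)\,dr\longrightarrow Pf_0 .$$

Cauchy's estimate applied to $w-tPf_0=o(|t|)$ yields $\partial_tw\to Pf_0$. Then (4.6) gives $\nabla^2w\to0$.

The expansion holds with $e=\varepsilon u^2+\varepsilon^{1/2}w$. The bounds on $w$ and (4.3) prove item 5.

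Finally, take $T<\sigma$. Every construction preserves real-valuedness for real arguments. The solution $u$ is bounded, belongs to $C([0,T];L^2)$, and is strong for $t>0$. Since $\|\partial_Y\Phi\|_{L^2_Y}=Ct^{-1/4}$, it also belongs to $L^2(0,T;H^1_0)$. It is therefore a Leray–Hopf solution in $L^\infty(0,T;L^2\cap L^\infty)$.

Serrin's uniqueness theorem [S, Theorem V.1.5.1] states that a weak solution in $L^s_tL^p$, with $d<p<\infty$ and $2/s+d/p\le1$, coincides with every weak solution that has the same datum and satisfies the energy inequality. It applies to $u$, and the proof is complete. ∎

## 5. Two corrections to the printed statement

This section is not used in the proof. It shows that the two differences from the arXiv statement of [ACS, Theorem 4.1] are necessary.

**(a) Continuity at the corner.** Their space for $b^R$ requires $\partial_tb^R$ and $\partial_Y^2b^R$ to be bounded, which item 2 proves. Read literally, it also requires them to be continuous at $t=0$ in the supremum norm.

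By (2.2), $\Box b^R=U\cdot\nabla_xU$ at $Y=0$ for $t>0$, whereas $\Box b^R\to0$ as $t\to0$ for each $Y\neq0$. Such continuity therefore forces $U_0\cdot\nabla_xU_0=0$. For $d=2$ this means $U_0=0$.

Continuity holds everywhere except at the corner $t=Y=0$. Indeed, Step 2 shows that $Y^2\partial_Y^2b^R$ and $Y^2\partial_tb^R$ are $O(t)$ in $K$.

**(b) The index in item 3.** Their theorem prints the index $l$ for $u^{1R}$, while their Section 5 proves $l-1$. Our item 3 controls every derivative in the printed norm except $\partial_y^lu^{1R}$. That derivative is also controlled if $u_0\in X_\rho^{l+1}$, by applying the theorem with $l+1$. In general it is not in $L^2$, as we now show.

Let $d=2$, and let $u_0\in X^l_\rho$ have stream function

$$e^{-x^2-y}\,(y+y^{l+3/4}),$$

so that $U_0=e^{-x^2}$. Let $\omega,\omega^1$ be the vorticities of $u^E,u^1$. Put $z=\partial_y^l\omega$, $z^1=\partial_y^{l-1}\omega^1$ and $D_t=\partial_t+u^E\cdot\nabla$.

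Differentiate $D_t\omega=0$ and $D_t\omega^1=-u^1\cdot\nabla\omega$ in $y>0$. Modulo $L^\infty_tL^2$, this gives

$$D_tz+l(\partial_yu_n^E)z=0,\qquad D_tz^1+(l-1)(\partial_yu^E_n)z^1=-u^1_nz .$$

In each omitted product, a factor carries at most $l$ normal derivatives of $u^E$ or at most $l-1$ of $u^1$. At least one factor is below that top order, and so is bounded.

Integrate along the measure-preserving Euler flow $\eta_t$. Modulo $L^2$,

$$z^1(t)\circ\eta_t=-z(0)\int_0^tm(t,s,\cdot)\;u^1_n(s)\circ\eta_s\,ds,$$

where $m$ lies between two positive constants.

Now $u^1_n(s)=\sqrt s\,w_n^S+O(s)$ uniformly, and $w^S_n(1,0)=2U_0'(1)/\sqrt\pi\ne0$. For each small $t>0$, the integral is therefore bounded away from zero near $(1,0)$. There $z(0)\sim c\,e^{-x^2}y^{-5/4}$ with $c\ne0$, which is not square integrable. Hence $u^1(t)\notin H^l$. Since $w^S\in H^l$, it follows that $u^{1R}(t)\notin H^l$.

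## References

[ACS] A. Argenziano, M. Cannone, M. Sammartino, *Navier–Stokes equations in the half space with non compatible data*, J. Math. Fluid Mech. 26 (2024). Statements and numbering refer to arXiv:2202.09415 (February 2022).

[C] R. E. Caflisch, *A simplified version of the abstract Cauchy–Kowalewski theorem with weak singularities*, Bull. Amer. Math. Soc. 23 (1990).

[CLS] M. Cannone, M. C. Lombardo, M. Sammartino, *Well-posedness of Prandtl equations with non-compatible data*, Nonlinearity 26 (2013).

[DHP] W. Desch, M. Hieber, J. Prüss, *$L^p$-theory of the Stokes equation in a half space*, J. Evol. Equ. 1 (2001).

[KNVW] I. Kukavica, T. T. Nguyen, V. Vicol, F. Wang, *On the Euler+Prandtl expansion for the Navier–Stokes equations*, arXiv:2107.03417.

[KVW] I. Kukavica, V. Vicol, F. Wang, *The inviscid limit for the Navier–Stokes equations with data analytic only near the boundary*, Arch. Ration. Mech. Anal. 237 (2020).

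[L] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.

[Mae] Y. Maekawa, *On the inviscid limit problem of the vorticity equations for viscous incompressible flows in the half-plane*, Comm. Pure Appl. Math. 67 (2014).

[Mas] K. Masuda, *On the analyticity and the unique continuation theorem for solutions of the Navier–Stokes equation*, Proc. Japan Acad. 43 (1967).

[NN] T. T. Nguyen, T. T. Nguyen, *The inviscid limit of Navier–Stokes equations for analytic data on the half-space*, Arch. Ration. Mech. Anal. 230 (2018).

[S] H. Sohr, *The Navier–Stokes Equations: An Elementary Functional Analytic Approach*, Birkhäuser, 2001.

[SC] M. Sammartino, R. E. Caflisch, *Zero viscosity limit for analytic solutions of the Navier–Stokes equation on a half-space, I and II*, Comm. Math. Phys. 192 (1998).

[W] W. Walter, *An elementary proof of the Cauchy–Kowalevsky theorem*, Amer. Math. Monthly 92 (1985).

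[WWZ] C. Wang, Y. Wang, Z. Zhang, *Zero-viscosity limit of the Navier–Stokes equations in the analytic setting*, Arch. Ration. Mech. Anal. 224 (2017).

[WYZ] C. Wang, J. Yue, Z. Zhang, *The Navier–Stokes equations in $\mathbb R^2_+$ with point vortex initial data: zero-viscosity limit*, arXiv:2604.05787.
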